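# A midpoint proof of the Deck–Mudarra convex extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deck and Mudarra characterised the 1-jets on a superreflexive space that have convex $C^{1,\omega}$ extensions, and gave explicit extensions with the sharp Lipschitz constant. We prove their theorem in about a page. The proof uses one midpoint inequality and compares the envelope with an average of two of its translates. It gives a smaller constant and contains their Hilbert space theorem as a special case. We also give short proofs of their Hölder and $C^1$ theorems.

## 1. The theorem

Let $X\neq\{0\}$ be a real normed space. A *modulus* is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with $\omega(0)=\omega(0^+)=0$. Put
$$\varphi(t)=\int_0^t\omega(s)\,ds,\qquad \varphi^*(s)=\sup_{t\ge0}\,(st-\varphi(t)),\qquad \psi(x)=\varphi(\|x\|).$$
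Concavity gives $t\omega(t)/2\le\varphi(t)\le t\omega(t/2)$. A Fréchet differentiable function $F$ belongs to $C^{1,\omega}(X)$ if
$$\operatorname{Lip}_\omega(DF):=\sup_{y\ne z}\frac{\|DF(y)-DF(z)\|_*}{\omega(\|y-z\|)}<\infty .$$

A *jet* on a nonempty set $E\subset X$ is a pair $f:E\to\mathbb R$, $G:E\to X^*$. A function $F$ *extends* it if $(F,DF)=(f,G)$ on $E$. Put $L_0=\sup_E\|G\|_*\in[0,\infty]$. For $M>0$ and $y\in E$, put
$$\ell_y(x)=f(y)+G(y)(x-y),\qquad P_y(x)=\ell_y(x)+M\psi(x-y),\qquad g=\inf_{y\in E}P_y .$$
The extension condition is
$$\ell_z\le P_y\ \text{ on } X\quad\text{for all } y,z\in E. \tag{$W_M$}$$

For a differentiable convex $F$, let $A(F)$ be the least $A\in[0,\infty]$ such that
$$F(x+h)-F(x)-DF(x)h\le A\,\psi(h)\qquad (x,h\in X).$$
Since $F$ is the supremum of its tangent functions, this is also the least constant in $(W_M)$ for the jet $(F,DF)$ on $X$. It is denoted $A_{\omega,\mathrm{co}}(F,DF,X)$ in [DM].

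For $0\le L\le\infty$, let $\operatorname{conv}_L(g)$ be the supremum of all continuous convex $L$-Lipschitz functions $u\le g$. When $L=\infty$ there is no Lipschitz restriction, and we get the convex envelope $\operatorname{conv}(g)$.

**Theorem 1.** *Let $0<\alpha\le1$ and $q=1+\alpha$. Assume that*
$$\frac{\|x+h\|^q+\|x-h\|^q}{2}\le\|x\|^q+S\|h\|^q\qquad(x,h\in X), \tag{1}$$
*and that $\omega$ is a modulus with $\omega(t)/t^\alpha$ nonincreasing. Let $(f,G)$ be a jet on $E$.*

*(a) If the jet has a convex $C^{1,\omega}$ extension, then $(W_M)$ holds for some $M>0$.*

*(b) If $(W_M)$ holds and $L_0\le L\le\infty$, then $F=\operatorname{conv}_L(g)$ is a convex $C^{1,\omega}$ extension of the jet, and*
$$A(F)\le 2SM,\qquad \operatorname{Lip}_\omega(DF)\le\tfrac83SM. \tag{2}$$
*If $L=L_0<\infty$, then $\sup_X\|DF\|_*=\operatorname{Lip}(F)=L_0$.*

*(c) Condition $(W_M)$ is equivalent, with the same $M$, to*
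$$f(y)\ge f(z)+G(z)(y-z)+M\varphi^*\!\left(\frac{\|G(y)-G(z)\|_*}{M}\right)\qquad(y,z\in E).$$

This contains all of the main theorem of Deck and Mudarra [DM, Theorem 1.2]. Their hypothesis on the norm is
$$\lambda\|x\|^q+(1-\lambda)\|y\|^q-\|\lambda x+(1-\lambda)y\|^q\le C\lambda(1-\lambda)\|x-y\|^q\qquad(0\le\lambda\le1).$$
At $\lambda=\frac12$ this is (1) with $S=2^{\alpha-1}C$. Thus (2) gives their estimates $A(F)\le C(\alpha)CM$ and $\operatorname{Lip}_\omega(DF)\le\frac43C(\alpha)CM$ with $C(\alpha)=2^\alpha$.

In a Hilbert space, (1) is the parallelogram law, with $\alpha=S=1$, and $\omega(t)/t$ is nonincreasing for every modulus. So Theorem 1 also contains [DM, Theorem 1.3], with its constants $2M$ and $\frac83M$.

### Previous results

Azagra and Mudarra solved the convex $C^{1,\omega}$ extension problem in $\mathbb R^n$ [AM17]. Azagra, Le Gruyer and Mudarra introduced the formula $\operatorname{conv}(g)$ [ALM]. They treated Hilbert spaces, and the Hölder class $C^{1,\alpha}$ in superreflexive spaces. For finite Euclidean data and $\omega(t)=t$, Taylor, Hendrickx and Glineur obtained interpolation with a prescribed gradient bound [THG]. The general theorem, including the use of $\operatorname{conv}_L(g)$, is due to Deck and Mudarra. Theirs is the only earlier proof of it that I know.

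Two later papers are related. Zoll and Grimmer [ZG, §3] prove an interpolation theorem in $\mathbb R^d$ that loses a factor at most $2$, with a refined factor for Hölder moduli. That theorem is Euclidean and does not assert $\operatorname{Lip}(F)=L_0$. Mudarra [M] obtains the sharp Lipschitz constant for convex $C^1$ extension from arbitrary subsets of $\mathbb R^n$, a different problem that we do not treat.

### What is new

The contribution is the proof. Deck and Mudarra establish a smoothness inequality for $\psi$ with all weights $\lambda\in[0,1]$, and carry it through each stage of the construction. We show that the weight $\frac12$ suffices. For that weight, the inequality follows from (1) in one line, without differentiating the norm.

| Task | In [DM] | Here |
|---|---|---|
| Smoothness of $\psi$ | An estimate for $D\psi$ based on [AM21] (Lemma 5.6), and a separate imported inequality for Hilbert spaces (Lemma 2.2) | Concavity of one scalar function |
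| Passing to the envelopes | Formulas by convex combinations, and separate near-minimiser arguments for $g$, $\operatorname{conv}(g)$ and $\operatorname{conv}_L(g)$ (Lemmas 4.1, 4.3, 5.3–5.5) | One comparison, from the definition |
| Differentiability and $A(F)$ | A criterion from [ALM] and a limit in $\lambda$ (Lemma 3.5) | One subgradient inequality |
| Part (c) | Two implications, using $\omega^{-1}$ and Fenchel–Young (Lemma 3.1) | One supremum, for any modulus |

Our factor $2^\alpha C$ is smaller than the factor $1+4^\alpha\big(\frac{1+\alpha}{2\alpha}\big)^\alpha C$ produced by their proof. The argument also allows other constraints on the derivative (Corollary 2).

The individual devices have precedents. Step 1 below is a normed-space version of the concavity argument behind the inequalities of Clarkson and Lamperti [L]. Comparing an envelope with an average of displaced copies of itself appears in Bedford and Taylor [BT], and in [AM21] for paraconvex envelopes. Step 4 is the argument of [DM, Theorem 3.2], given here in full.

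The proof of Theorem 1 uses one textbook fact [Z, Chapter 2]: *a real-valued convex function on a normed space that is bounded above on bounded sets is continuous and has a subgradient in $X^*$ at every point.*

## 2. Proof of Theorem 1

We first prove (b).

**Step 1: the midpoint inequality.** Let $\theta(s)=\varphi(s^{1/q})$, so that $\psi(x)=\theta(\|x\|^q)$. The derivative $\theta'(t^q)=\omega(t)/(qt^\alpha)$ is positive and nonincreasing. Hence $\theta$ is increasing and concave, with $\theta(0)=0$. Taking $x=0$ in (1) shows $S\ge1$, so
$$\theta(a+Sb)\le\theta(a)+\theta(Sb)\le\theta(a)+S\theta(b)\qquad(a,b\ge0).$$
Therefore
$$\frac{\psi(x+h)+\psi(x-h)}2\le\theta\!\left(\frac{\|x+h\|^q+\|x-h\|^q}2\right)\le\theta\big(\|x\|^q+S\|h\|^q\big)\le\psi(x)+S\psi(h). \tag{3}$$

**Step 2: comparison.** Call $u$ *admissible* if it is continuous, convex and $L$-Lipschitz, and $u\le P_y$ for all $y\in E$. By definition, $F$ is the supremum of the admissible functions. Each $\ell_y$ is admissible, by $(W_M)$ and $L\ge L_0$. Hence
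$$\ell_y\le F\le P_y\qquad(y\in E). \tag{4}$$
So $F$ is finite, convex and $L$-Lipschitz. It is bounded above on bounded sets, and hence continuous also when $L=\infty$.

Fix $h\in X$ and put
$$u(x)=\frac{F(x+h)+F(x-h)}2-SM\psi(h).$$
This function is continuous, convex and $L$-Lipschitz. Since $\ell_y$ is affine, (4) and (3) give, for every $y\in E$,
$$u(x)\le\frac{P_y(x+h)+P_y(x-h)}2-SM\psi(h)\le P_y(x).$$
Thus $u$ is admissible, and so $u\le F$. That is,
$$F(x+h)+F(x-h)-2F(x)\le2SM\psi(h)\qquad(x,h\in X). \tag{5}$$

**Step 3: differentiability and interpolation.** Let $p$ be any subgradient of $F$ at $x$. Then $-p(h)\le F(x-h)-F(x)$, so (5) gives
$$0\le F(x+h)-F(x)-p(h)\le 2SM\psi(h).$$
As $\psi(h)=o(\|h\|)$, the function $F$ is Fréchet differentiable at $x$ with $DF(x)=p$. The same inequality says that $A(F)\le2SM$.

For $y\in E$ we have $\ell_y(y)=P_y(y)=f(y)$. By (4), $F(y)=f(y)$ and $G(y)$ is a subgradient at $y$. Hence $DF(y)=G(y)$. It follows that
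$$L_0\le\sup_X\|DF\|_*\le\operatorname{Lip}(F)\le L,$$
with equality throughout if $L=L_0$.

**Step 4: the modulus of $DF$.** For $y\in X$, let $R_y(x)=F(x)-F(y)-DF(y)(x-y)$. Take $y\ne z$ in $X$, and put $t=\|y-z\|$ and $m=(y+z)/2$. If $\|v\|=r>0$, the four numbers $R_y(m\pm v)$ and $R_z(m\pm v)$ lie in $[0,A(F)\varphi(r+t/2)]$. Hence
$$2\big(DF(z)-DF(y)\big)v=(R_y-R_z)(m+v)-(R_y-R_z)(m-v)\le2A(F)\varphi(r+t/2).$$
Taking the supremum over $\|v\|=r$ gives
$$\|DF(z)-DF(y)\|_*\le A(F)\,\frac{\varphi(r+t/2)}{r}. \tag{6}$$
Choose $r=3t/2$ and use $\varphi(2t)\le2t\omega(t)$. This yields $\operatorname{Lip}_\omega(DF)\le\frac43A(F)\le\frac83SM$, and proves (b).

**Proof of (a).** If $F\in C^{1,\omega}(X)$, then
$$F(x+h)-F(x)-DF(x)h=\int_0^1\big(DF(x+sh)-DF(x)\big)h\,ds\le\operatorname{Lip}_\omega(DF)\,\psi(h). \tag{7}$$
If $F$ is also convex and extends the jet, then $\ell_z\le F\le P_y$ whenever $M\ge\operatorname{Lip}_\omega(DF)$.

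**Proof of (c).** At the point $y+v$, the inequality $\ell_z\le P_y$ reads
$$f(y)-\ell_z(y)\ge\big(G(z)-G(y)\big)v-M\varphi(\|v\|).$$
The supremum of the right side over $v\in X$ is
$$\sup_{r\ge0}\big(r\|G(z)-G(y)\|_*-M\varphi(r)\big)=M\varphi^*\big(\|G(z)-G(y)\|_*/M\big).$$
This completes the proof of Theorem 1. ∎

## 3. The companion theorems

This section is not needed for Theorem 1. It recovers the two remaining extension theorems stated in the introduction of [DM].

### Other constraints on the derivative

**Corollary 2.** *Assume the hypotheses of Theorem 1 and $(W_M)$. Let $\sigma:X\to(-\infty,\infty]$ satisfy $G(z)v\le\sigma(v)$ for all $z\in E$ and $v\in X$. Let $F$ be the supremum of the continuous convex functions $u\le g$ such that*
$$u(x+v)\le u(x)+\sigma(v)\qquad(x,v\in X). \tag{8}$$
*Then $F$ is a convex $C^{1,\omega}$ extension of the jet satisfying (2) and (8).*

*Proof.* Each $\ell_z$ satisfies (8). This constraint is preserved by translations, averages, addition of constants and finite-valued suprema. These are the only properties of the Lipschitz constraint used in Step 2. Steps 3 and 4 then give the extension property and (2). ∎

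For example, take $\sigma(v)=\sup_{z\in E}G(z)v$. Then $DF(x)v\le F(x+v)-F(x)\le\sigma(v)$. By separation, every $DF(x)$ lies in the weak\*-closed convex hull of $G(E)$.

### Hölder moduli in Hilbert space

The next result is [DM, Theorem 1.4].

**Theorem 3.** *Let $X$ be a Hilbert space and $\omega(t)=t^\beta$, with $0<\beta\le1$. Then Theorem 1 applies, and $(W_M)$ is equivalent to*
$$f(y)\ge\ell_z(y)+\frac{\beta}{(1+\beta)M^{1/\beta}}\,\|G(y)-G(z)\|^{1+1/\beta}\qquad(y,z\in E).$$
*Under this condition, each extension $F=\operatorname{conv}_L(g)$ with $L_0\le L\le\infty$ satisfies*
$$A(F)\le2^{1-\beta}M,\qquad \operatorname{Lip}_\omega(DF)\le2^{1-\beta}\Big(\frac{1+\beta}{2\beta}\Big)^\beta M .$$

*Proof.* Theorem 1 applies with $\alpha=S=1$. The equivalence is part (c), because $\varphi^*(s)=\frac{\beta}{1+\beta}s^{1+1/\beta}$.

Let $J(x)=\|x\|^{\beta-1}x$, with $J(0)=0$, and let $B=2^{1-\beta}$. We claim that
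$$\psi(y)-\psi(x)-\langle J(x),y-x\rangle\le B\,\psi(y-x)\qquad(x,y\in X). \tag{9}$$
On the real line, $J=\psi'$ and $|J(a)-J(b)|\le B|a-b|^\beta$. This follows from subadditivity of $t^\beta$ when $a,b$ have the same sign, and from concavity when they have opposite signs. So (7) proves (9) on the line, and hence for linearly dependent $x,y$.

In general, fix $a=\|x\|>0$ and $b=\|y\|$, and regard (9) as an inequality in $\tau=\langle x,y\rangle\in[-ab,ab]$. The left side is affine in $\tau$. The right side is a positive multiple of $(a^2+b^2-2\tau)^{(1+\beta)/2}$, so it is concave. The inequality holds at $\tau=\pm ab$ by the real case, and therefore holds on the whole interval.

Now repeat Step 2 with unequal weights. For $h\in X$ and $s>0$, put
$$Tu(x)=\frac{s\,u(x+h)+u(x-sh)}{1+s},\qquad c=\frac{s(1+s^\beta)}{1+s}\,B\psi(h).$$
Applying (9) with $y=x+h$ and $y=x-sh$ gives $T\psi\le\psi+c$. The operator $T$ preserves order, fixes affine functions and commutes with translations. Thus
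$$TF-Mc\le TP_y-Mc\le P_y\qquad(y\in E).$$
So $TF-Mc$ is admissible, and $TF\le F+Mc$. Insert $F(x-sh)\ge F(x)-sDF(x)h$ and multiply by $(1+s)/s$ to get
$$F(x+h)-F(x)-DF(x)h\le(1+s^\beta)BM\psi(h).$$
Letting $s\to0$ gives $A(F)\le BM$. Finally, (6) with $r=t/(2\beta)$ gives $\operatorname{Lip}_\omega(DF)\le\big(\frac{1+\beta}{2\beta}\big)^\beta A(F)$. ∎

The proof works equally well with $B$ equal to the best constant in (9) on the real line. That is the refined factor found in $\mathbb R^d$ by Zoll and Grimmer [ZG]. Here it holds in any Hilbert space, together with the sharp Lipschitz constant. See also Pinelis [P] for the related optimal von Bahr–Esseen inequalities.

### $C^1$ extension from compact sets

The next result is [DM, Theorem 1.6]. As in [DM], we use Pisier's renorming theorem [Pi]: *every superreflexive Banach space has an equivalent norm satisfying (1) for some $\alpha\in(0,1]$ and some $S$.*

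**Theorem 4.** *Let $(X,|\cdot|)$ be a superreflexive Banach space, let $E\subset X$ be compact, and let $(f,G)$ be a jet on $E$ with $G$ continuous. The jet has a convex $C^1$ extension if and only if, for all $y,z\in E$,*
$$f(y)\ge\ell_z(y),\quad\text{with equality only if } G(y)=G(z). \tag{10}$$
*The extension can be chosen with $\operatorname{Lip}(F)=\sup_X|DF|_*=\sup_E|G|_*$, all in the given norm.*

*Proof.* If $F$ is a convex $C^1$ extension, then $F-\ell_z\ge0$. If this function vanishes at $y\in E$, so does its derivative $G(y)-G(z)$. This proves necessity.

Conversely, assume (10), and choose an equivalent norm $\|\cdot\|$ satisfying (1). The map $G$ is bounded and $f(z)-f(y)\le G(z)(z-y)$, so $f$ is Lipschitz. Hence
$$b(y,z)=f(y)-\ell_z(y)\ge0\qquad\text{and}\qquad d(y,z)=\|G(y)-G(z)\|_*$$
are continuous on $E\times E$. Choose $N\ge1$ with $d\le N$. For each $\varepsilon>0$, compactness and (10) give $\eta_\varepsilon\in(0,1]$ such that $b\ge\eta_\varepsilon$ wherever $d\ge\varepsilon$. Put $\kappa_\varepsilon=N(N/\eta_\varepsilon)^\alpha\ge1$. For $x\in X$ and $t=\|x-y\|$,
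$$\ell_z(x)-\ell_y(x)\le d(y,z)\,t-b(y,z)\le\max\{\varepsilon t,\ Nt-\eta_\varepsilon\}\le t(\varepsilon+\kappa_\varepsilon t^\alpha).$$
The last inequality holds because $\kappa_\varepsilon t^\alpha\ge N$ whenever $Nt\ge\eta_\varepsilon$.

Define
$$\omega(t)=\inf_{\varepsilon>0}(\varepsilon+\kappa_\varepsilon t^\alpha).$$
Each function in this infimum is concave and nondecreasing, and its quotient by $t^\alpha$ is nonincreasing. So $\omega$ has the same properties. Also $\omega(t)\ge t^\alpha$ and $\omega(0)=\omega(0^+)=0$. Thus $\omega$ is a modulus as in Theorem 1, and
$$\ell_z(x)-\ell_y(x)\le t\omega(t)\le2\varphi(t).$$
This is $(W_M)$ with $M=2$. Apply Corollary 2 with $\sigma(v)=|v|\sup_E|G|_*$. The resulting convex $C^1$ extension satisfies, in the given norm,
$$\sup_E|G|_*\le\sup_X|DF|_*\le\operatorname{Lip}(F)\le\sup_E|G|_*. \qquad\blacksquare$$
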